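\documentclass[12pt,a4paper,oneside,DIV=12]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{hyperref}
\usepackage{microtype}

\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newtheorem{Definition}{Definition}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\def\rme{\mathrm{e}}
\def\rmi{\mathrm{i}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\calO{\mathcal{O}}
\def\eps{\varepsilon}
\def\m{\boldsymbol{m}}
\def\3{\boldsymbol{e}_3}
\def\heff{\boldsymbol{h}_{\textnormal{eff}}}
\def\shom{s_{\textnormal{hom}}}
\def\Ohom{\Omega_{\textnormal{hom}}}
\def\tH{\widetilde{H}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Flat and non-flat domain walls in spintronic nanowires:
a short existence proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

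\begin{document}
\maketitle

\begin{abstract}
\noindent For the axially symmetric \emph{Landau-Lifschitz-Gilbert-Slonczewski}
equation, Siemer, Ovsyannikov and Rademacher classified the domain walls that
bifurcate from the explicit precessing wall. Depending on the applied field,
these come with free speed and frequency, with selected speed and frequency, or
with an oscillating, \emph{non-flat} tail. We give a short and self-contained
proof of all three results. It works with one scalar complex equation and uses
the implicit function theorem, Gronwall's inequality and Euler's Beta integral.
The proof also sharpens the result at the critical field: there the \emph{flat}
walls form exactly one smooth curve in parameter space, so they persist for
small nonzero polarization.
\end{abstract}

\section{Introduction}\label{sec:intro}

A domain wall (DW) is the transition layer between two uniformly magnetized
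parts of a ferromagnet. In nanowires such layers can be driven by magnetic
fields and spin-polarized currents, and racetrack memories are based on this
effect~\cite{Parkin}. A standard model for the magnetization
$\m(x,t)\in\mathbb S^2$ is the \emph{Landau-Lifschitz-Gilbert-Slonczewski}
equation~\cite{Slon,MR}
\begin{equation}\label{LLGS}\tag{LLGS}
\partial_t\m-\alpha\,\m\times\partial_t\m
=-\m\times\heff+\m\times(\m\times\boldsymbol J),
\end{equation}
where, for an axially symmetric wire,
\[
\heff=\partial_x^2\m+(h-\mu m_3)\3,\qquad
\boldsymbol J=\frac{\beta}{1+cm_3}\,\3 .
\]
The parameters are the damping $\alpha>0$, the applied field $h$, the anisotropy
$\mu=-\kappa^2$ with $\kappa>0$, the strength $\beta$ of the spin transfer, and
the polarization ratio $c\in(-1,1)$, called $c_{\textnormal{cp}}$ in~\cite{SOR}.

\medskip
Write $\m=(\sin\theta\cos\varphi,\sin\theta\sin\varphi,\cos\theta)$. By a DW with
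\emph{speed} $s$ and \emph{frequency} $\Omega$ we mean a solution
\begin{equation}\label{eq:ansatz}
\theta=\theta(\xi),\qquad \varphi=\phi(\xi)+\Omega t,\qquad \xi=x-st,
\end{equation}
with $\theta(-\infty)=0$ and $\theta(+\infty)=\pi$. We identify DWs that differ
by a translation or a rotation about $\3$. Following~\cite{SOR}, DWs are
classified by their \emph{local wavenumber} $q=\phi'$.

\begin{Definition}
A DW is \emph{homogeneous} if $q\equiv0$, and \emph{inhomogeneous} if not.
\end{Definition}

\begin{Definition}
A DW is \emph{flat} if $|q|$ converges in $[0,\infty]$ at each of the two ends
$\xi\to\pm\infty$, and \emph{non-flat} if not.
\end{Definition}

For $\beta c=0$ there is an explicit homogeneous DW $\m_0$, found in~\cite{GRS}
for $\beta=0$ and in~\cite{MR} for $c=0$. It has
$\theta=2\arctan\rme^{\kappa\xi}$, and its speed and frequency are
\begin{equation}\label{eq:hom}
\shom=\frac{\alpha h-\beta}{\kappa(1+\alpha^2)},\qquad
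\Ohom=\frac{h+\alpha\beta}{1+\alpha^2}.
\end{equation}
The main result of Siemer, Ovsyannikov and Rademacher~\cite[Theorems 1--3]{SOR}
describes the DWs near $\m_0$ for small $|c|$. Let
$h^*\coloneqq\beta/\alpha+2\kappa^2(1+\alpha^2)/\alpha^2$ be the field at which
$\alpha\shom=2\kappa$. There are three cases:
\begin{itemize}
\item `codim-0' ($h>h^*$): flat DWs exist for all nearby $s$ and $\Omega$,
\item `center' ($h=h^*$): on a certain hypersurface of parameters, DWs exist and
are typically non-flat,
\item `codim-2' ($\beta/\alpha\le h<h^*$): flat DWs exist, and $s,\Omega$ are
determined by the other parameters.
\end{itemize}
Non-planar DWs at high fields were also studied in~\cite{GRSV}, by linear
analysis and simulation, and stability and dynamical selection are treated
in~\cite{RS}. To our knowledge the proof in~\cite{SOR} is the only one of the
classification so far. It analyzes a three-dimensional system through its
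invariant manifolds and its variational and adjoint equations, evaluates four
contour integrals, and expands a Hamiltonian to second order in all variables.

\medskip
In this paper we prove the three theorems by a shorter route. We use
$\log\tan(\theta/2)$ as the independent variable, which leaves one complex
first-order equation. A M\"obius transformation makes this equation linear up to
an exponentially decaying term. Gronwall's inequality then gives all DWs in the
codim-0 and center cases. The remaining assertions follow from a single identity
(Lemma~\ref{lem:split}), whose only nontrivial coefficient is a Beta integral.
No result of~\cite{SOR} is used.

In the center case we obtain more than was known. In~\cite{SOR} flat DWs are
confined to a surface, and numerical evidence is reported that there are none
for $c\ne0$. We show that they do exist and form exactly one smooth curve.

Several ingredients are borrowed. The desingularized system is from~\cite{MR}.
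Its complex form, the center condition and the Hamiltonian are from~\cite{SOR}.
Our complex variable is the logarithmic derivative of the stereographic
coordinate, whose use for this type of equation goes back at least
to~\cite{LN}, and a similar change of independent variable is made for chiral
walls in~\cite{KMV}. Lemma~\ref{lem:half} is the classical Lyapunov-Perron
construction, the M\"obius transformation is the classical linearization of a
Riccati equation, and matching two half-orbits is the idea of Melnikov's method,
which~\cite{SOR} also employs.

\medskip
In \S\ref{sec:model} we derive the scalar equation and construct its solutions.
The theorems are stated in \S\ref{sec:DW}, where the codim-0 case is also
proved. We compare with published numerical results in \S\ref{sec:num} and close
with a discussion in \S\ref{sec:disc}. Theorems~\ref{thm:center}
and~\ref{thm:codim2} are proved in the Appendix.

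\section{Model equations and coherent structure form}\label{sec:model}

\subsection{Coherent structure ODE}

Set
\[
u\coloneqq\log\tan(\theta/2),\qquad T\coloneqq\tanh u=-\cos\theta,\qquad
U\coloneqq u+\rmi\varphi .
\]
Identify the tangent plane at $\m$ with $\C$ by means of the unit vectors in the
$\theta$- and $\varphi$-directions, so that $\m\times$ acts as multiplication by
$\rmi$. The tangential parts of $\partial_t\m$, $\partial_x^2\m$ and $\3$ are
$\sin\theta$ times $U_t$, $U_{xx}-TU_x^2$ and $-1$, respectively. Hence
\eqref{LLGS} reads
\[
(\alpha+\rmi)U_t=U_{xx}-T(U_x^2+\mu)-h+\frac{\rmi\beta}{1-cT}.
\]
Insert \eqref{eq:ansatz} and put $z=p+\rmi q\coloneqq u'+\rmi\phi'$ and
$\lambda\coloneqq(\alpha+\rmi)s$, where $'=d/d\xi$. This gives
\begin{equation}\label{eq:P}
z'=P(z,T)\coloneqq T(z^2+\mu)-\lambda z+h-(1-\rmi\alpha)\Omega
-\frac{\rmi\beta}{1-cT}.
\end{equation}
Together with $\theta'=p\sin\theta$, this is the desingularized system for
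$(\theta,p,q)$ of~\cite{MR,SOR}. Its invariant planes $\theta=0,\pi$, that is
$T=\mp1$, are called \emph{blow-up charts}. Where $p>0$ we take $u$ as the
independent variable:
\begin{equation}\label{eq:ODE}
\frac{dz}{du}=\frac{P(z,\tanh u)}{\Re z}.
\end{equation}
Conversely, a bounded solution of \eqref{eq:ODE} on $\R$ with $\inf p>0$ yields
a DW through
\begin{equation}\label{eq:xi}
\xi(u)=\int_0^u\frac{d\tau}{p(\tau)},\qquad
\phi=\int_0^u\frac{q(\tau)}{p(\tau)}\,d\tau .
\end{equation}
The DW $\m_0$ is the constant solution $z\equiv\kappa$. Indeed, for $\beta c=0$
we have $P(\kappa,T)=h-\rmi\beta-(1-\rmi\alpha)(\Omega+\rmi\kappa s)$, which
vanishes exactly for the values \eqref{eq:hom}.

\medskip
We collect the parameters in $\eta=(c,\alpha,\beta,h,\mu,s,\Omega)$ and fix a
base point
\[
\eta_0=(0,\alpha_0,\beta_0,h_0,\mu_0,s_0,\Omega_0),\qquad
h_0\ge\beta_0/\alpha_0,
\]
with $s_0\ge0$ and $\Omega_0$ given by \eqref{eq:hom}. A subscript $0$ denotes
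evaluation at $\eta_0$. The restriction on $h_0$ loses nothing, since we allow
either sign of $\beta$, and $u\mapsto-u$ changes the signs of
$c,\beta,h,s,\Omega$ in \eqref{eq:ODE}. Throughout, $\eps\coloneqq|\eta-\eta_0|$
is small, and $K$ and the constants in $\calO(\cdot)$ depend only on $\eta_0$.

As in~\cite{SOR}, closeness is measured in the desingularized variables: a DW is
\emph{near} $\m_0$ if $\sup|z-\kappa_0|$ is small. A family of DWs is
\emph{smooth} if the profile is jointly smooth in $\xi$ and the parameters. For
this it suffices that the value of $z$ at $u=0$ depends smoothly on the
parameters.

\subsection{Blow-up charts and asymptotic states}

Let $\sigma=\pm1$. At $\eta_0$ we have
$\partial_zP(\kappa_0,\sigma)=2\sigma\kappa_0-\lambda_0\ne0$, because
$\lambda_0$ is real only if it is zero. So $P(\cdot,\sigma)$ has a simple root
$k_\sigma=\kappa_0+\calO(\eps)$, which is smooth in $\eta$. We first construct
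solutions that converge to these equilibria.

\begin{Lemma}\label{lem:half}
Let $\sigma=-1$, or let $\sigma=+1$ and $\alpha_0s_0\le2\kappa_0$. There is
$r>0$ such that the following holds for $\eta$ near $\eta_0$.
\begin{enumerate}
\item[(a)] On the half-line $\sigma u\ge0$, equation \eqref{eq:ODE} has exactly
one solution $z_\sigma$ with $|z_\sigma-k_\sigma|\le r\rme^{-|u|}$. It satisfies
$|z_\sigma-k_\sigma|\le K\eps\rme^{-|u|}$, and $z_\sigma(0)$ is smooth in $\eta$.
\item[(b)] If $\sigma=-1$ or $\alpha_0s_0<2\kappa_0$, then $z_\sigma$ is the only
solution on this half-line with $|z-k_\sigma|\le r$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For $\zeta=z-k_\sigma$, equation \eqref{eq:ODE} takes the form
\[
\frac{d\zeta}{du}=\Big(2T-\frac{\lambda_0}{\kappa_0}\Big)\zeta+N(\zeta,T;\eta),
\]
with $N$ smooth in the real sense, $N(0,\sigma;\eta)=0$ and
$N(\zeta,T;\eta_0)=\calO(|\zeta|^2)$. With
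$w(u)\coloneqq\rme^{\lambda_0u/\kappa_0}/\cosh^2u$ this is $d(w\zeta)/du=wN$. On
the half-line,
\[
\rme^{-b|u|}\le|w|\le4\rme^{-b|u|},\qquad
b\coloneqq2-\sigma\alpha_0s_0/\kappa_0\ge0 .
\]
For $j\in\{0,1\}$ let $X_j$ be the space of continuous functions on the
half-line with finite norm $\sup\rme^{j|u|}|\zeta|$. If $b+j>0$, then
$w\zeta\to0$ at infinity for all $\zeta\in X_j$. The small solutions in $X_j$
are therefore those of
\[
\zeta=GN(\zeta,T;\eta),\qquad
(Gg)(u)\coloneqq\frac1{w(u)}\int_{\sigma\infty}^uw(\tau)g(\tau)\,d\tau ,
\]
and $G$ is bounded on $X_j$, with norm at most $4/(b+j)$.

We can write $N=(T-\sigma)N_1(T;\eta)+N_2(\zeta,T;\eta)\zeta$ with smooth $N_1$
and a smooth real $2\times2$ matrix $N_2$. Since $T-\sigma\in X_1\subset X_0$, it
follows that $N$ defines a smooth map from a neighborhood of $(0,\eta_0)$ in
$X_j\times\R^7$ to $X_j$. This map and its $\zeta$-derivative vanish at
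$(0,\eta_0)$. The implicit function theorem gives (a) for $j=1$. In case (b) we
have $b>0$, so it also applies for $j=0$.
\end{proof}

Next we follow $z_-$ towards the chart $T=1$. With
$\nu\coloneqq2k_+-\lambda$, so that $\nu_0=2\kappa_0-\lambda_0\ne0$, we have
\[
P(z,T)=(z-k_+)(z-k_++\nu)+(1-T)f,\qquad
f\coloneqq\kappa^2-z^2+\frac{\rmi\beta c}{(1-c)(1-cT)} .
\]
The M\"obius transformation
\begin{equation}\label{eq:Moebius}
y\coloneqq\frac{\nu(z-k_+)}{z-k_++\nu}=z-k_++\calO(|z-k_+|^2)
\end{equation}
has derivative $\nu^2/(z-k_++\nu)^2=(1-y/\nu)^2$. It thus turns \eqref{eq:ODE}
into
\begin{equation}\label{eq:y}
\frac{dy}{du}=\frac\nu p\,y+(1-T)R,\qquad
R\coloneqq\Big(1-\frac y\nu\Big)^2\frac fp .
\end{equation}
On a fixed small disc $|y|\le r_1$ we have $p\ge\kappa_0/2$, and $R$ is smooth in
$(y,T,\eta)$ and vanishes for $(y,\eta)=(0,\eta_0)$. Hence
$|R|\le K(\eps+|y|)$ there.

\begin{Proposition}\label{prop:walls}
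For $\eta$ near $\eta_0$ with $\Re\nu\le0$, the solution $z_-$ extends to $\R$
with $y=\calO(\eps)$ uniformly. This defines a smooth family of DWs, and there is
no other DW near $\m_0$ for these parameters.
\begin{enumerate}
\item[(a)] If $\Re\nu<0$, then $z\to k_+$ as $u\to\infty$, and the DW is flat.
\item[(b)] If $\Re\nu=0$, there is $A\in\C$ with
$|y-A\rme^{\nu\xi}|\le K\eps\rme^{-2u}$ for $u\ge0$. If $A=0$, the DW is flat. If
$A\ne0$, it is non-flat and converges to a periodic orbit in the chart
$\theta=\pi$.
\end{enumerate}
\end{Proposition}

\begin{proof}
For $u\le0$, Lemma~\ref{lem:half} gives $y=\calO(\eps)$, convergence to $k_-$,
smoothness and uniqueness. For $u\ge0$, as long as $|y|\le r_1$,
\begin{equation}\label{eq:voc}
y(u)=\rme^{\nu\xi(u)}y(0)+\int_0^u\rme^{\nu(\xi(u)-\xi(\tau))}(1-T)R\,d\tau .
\end{equation}
Both exponentials have modulus at most $1$, and $1-\tanh\tau\le2\rme^{-2\tau}$.
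So
\[
|y(u)|\le K\eps+K\int_0^u\rme^{-2\tau}\big(\eps+|y(\tau)|\big)\,d\tau ,
\]
and Gronwall's inequality gives $|y|\le K\eps<r_1$. Thus the solution is global.

In case (a), dominated convergence in \eqref{eq:voc} gives $y\to0$. In case (b)
the estimate holds with $A=y(0)+\int_0^\infty\rme^{-\nu\xi}(1-T)R\,d\tau$. If
$A=0$, then $z\to k_+$. If $A\ne0$, then $A\rme^{\nu\xi}$ is a periodic solution
in the chart $T=1$, and it corresponds under \eqref{eq:Moebius} to a circle of
positive radius in the $z$-plane. The limit points of $q=\Im z$ then fill an
interval of positive length, so $|q|$ has no limit.
\end{proof}

\section{Domain Walls}\label{sec:DW}

\subsection{Homogeneous Domain Walls}

The following fact is known from~\cite[Theorem 5]{MR}. We include a short proof.

\begin{Lemma}\label{lem:hom}
Suppose that a solution of \eqref{eq:ODE} has $p>0$ and $q\equiv0$ on an
interval. Then $\beta c=0$. If also $s\ne0$, then $z\equiv\kappa$ and
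$(s,\Omega)=(\shom,\Ohom)$.
\end{Lemma}

\begin{proof}
The imaginary and real parts of the equation are
\[
sp=\alpha\Omega-\frac{\beta}{1-cT},\qquad
(1-T^2)\,p\,\frac{dp}{dT}=T(p^2+\mu)-\alpha sp+h-\Omega .
\]
Suppose $\beta c\ne0$. The first equation forces $s\neq0$ and makes $p$ a
rational function of $T$ with a simple pole at $1/c\ne\pm1$. The second is then
an identity of rational functions. Its left side has a pole of order three at
$1/c$ and its right side a pole of order at most two, a contradiction.

If $\beta c=0$ and $s\ne0$, then $p$ is constant and $P(p,T)=0$ for an interval
of $T$. This gives $p=\kappa$ and then \eqref{eq:hom}.
\end{proof}

\subsection{Inhomogeneous Domain Walls}

We now state the results, numbered as in~\cite{SOR}. There, inhomogeneity is
asserted for $c\ne0$. This has to be read as $\beta c\ne0$, since $c$ does not
occur in \eqref{LLGS} when $\beta=0$.

\begin{Theorem}\label{thm:codim0}
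Let $h_0>h^*$. Then $\m_0$ belongs to a smooth family of flat DWs, parameterized
by all $\eta=(c,\alpha,\beta,h,\mu,s,\Omega)$ near $\eta_0$. These are
inhomogeneous unless $\beta c=0$ and $(s,\Omega)=(\shom,\Ohom)$.
\end{Theorem}

\begin{proof}
Here $\Re\nu_0=2\kappa_0-\alpha_0s_0<0$ and $s_0>0$. Apply
Proposition~\ref{prop:walls}(a) and Lemma~\ref{lem:hom}.
\end{proof}

In the center case $h_0=h^*$, the decisive condition on the parameters is
\begin{equation}\label{eq:center}
\Omega=\frac{s^2}2+\frac{\beta^-}\alpha,\qquad
\beta^-\coloneqq\frac\beta{1-c}.
\end{equation}

\begin{Corollary}\label{cor:center}
Let $h_0=h^*$. The conclusions of Theorem~\ref{thm:codim0} hold for all $\eta$
near $\eta_0$ with $\Omega\le s^2/2+\beta^-/\alpha$, except that the DW may be
non-flat in the case of equality, where $\Re\nu=0$.
\end{Corollary}

\begin{proof}
The imaginary part of the discriminant $\nu^2=\lambda^2-4P(0,1)$ gives
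\[
\Re\nu\cdot\Im\nu=2\alpha\Big(\frac{s^2}2+\frac{\beta^-}\alpha-\Omega\Big),
\]
and $\Im\nu$ is close to $-s_0<0$. So $\Re\nu$ has the sign of
$\Omega-s^2/2-\beta^-/\alpha$. Apply Proposition~\ref{prop:walls} and
Lemma~\ref{lem:hom}.
\end{proof}

\begin{Remark}
Corollary 1 of~\cite{SOR} is stated for the side $\Omega>s^2/2+\beta^-/\alpha$,
where $k_+$ is in fact repelling within its chart. The conclusions of
Theorem~\ref{thm:codim0} hold on that side too, although we shall not need this.
To see it we use, as in~\cite{GRSV}, that $-\3$ is a sink. By \eqref{eq:P}, the
stereographic coordinate $v=\rme^{-u-\rmi\phi}$ satisfies
\[
v''+\Big(\lambda-\frac{2\bar vv'}{1+|v|^2}\Big)v'+P(0,T)\,v=0,\qquad
T=\frac{1-|v|^2}{1+|v|^2}.
\]
The characteristic roots at $v=0$ are $\gamma_1=-k_+$ and
$\gamma_2=k_+-\lambda$, with real parts close to $-\kappa_0$. Thus $(v,v')=(0,0)$
is exponentially stable, uniformly in $\eta$. It attracts $\m_0$, and hence the
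continuation of $z_-$ for all $\eta$ near $\eta_0$. This gives a smooth family of
DWs, to which Lemma~\ref{lem:hom} applies on $u\le0$. Along such a DW, read the
equation as a linear one with integrably perturbed constant coefficients. As
$\gamma_1\ne\gamma_2$, Levinson's theorem~\cite[Ch.~3, Theorem 8.1]{CL} provides
a basis of solutions with
$(v_j,v_j')=\rme^{\gamma_j\xi}\big((1,\gamma_j)+o(1)\big)$. If $\Re\nu\ne0$, then
$\Re\gamma_1\ne\Re\gamma_2$, so $z=-v'/v$ converges and the DW is flat.
\end{Remark}

Under \eqref{eq:center}, the size of the limiting oscillation is measured
in~\cite{SOR} by
\[
\tH(z)\coloneqq H(z)-H(k_+),\qquad
H(z)\coloneqq\frac{p^2+q^2-\alpha sp-sq+h-\beta^-/\alpha+\mu}{q-s/2}.
\]

\begin{Theorem}\label{thm:center}
Fix $\alpha,\beta,\mu$ and let $h_0=h^*$, so that $s_0=2\kappa/\alpha$. Consider
the DWs of Corollary~\ref{cor:center} with $\Omega$ given by \eqref{eq:center},
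for $(c,s,h)$ near $(0,s_0,h^*)$.
\begin{enumerate}
\item[(a)] There are smooth functions $s_{\rm f}(c)=s_0+\calO(c^2)$ and
$h_{\rm f}(c)=h^*+\calO(c^2)$ such that the DW is flat if and only if
$(s,h)=(s_{\rm f}(c),h_{\rm f}(c))$. All other DWs are non-flat and converge to a
periodic orbit in the chart $\theta=\pi$. If $c=0$ or $\beta=0$, then $\m_0$ is
the only flat one.
\item[(b)] Let $\delta s=s-s_0$, $\delta h=h-h^*$ and
$\rho=\rme^{\pi/\alpha}-\rme^{-\pi/\alpha}$. Along the DW,
\begin{equation}\label{eq:Hexp}
\begin{split}
\lim_{\xi\to\infty}\tH=-\frac{(1+\alpha^2)\pi^2}{\alpha\rho^2\kappa^3}
&\left[\Big(\delta h-\frac{(2+\alpha^2)\kappa}{\alpha}\,\delta s\Big)^2
+\kappa^2(\delta s)^2\right]\\
&+\calO\big(|c|^3+|\delta s|^3+|\delta h|^3\big).
\end{split}
\end{equation}
\end{enumerate}
\end{Theorem}

Since $(2+\alpha^2)^2+\alpha^2=(1+\alpha^2)(4+\alpha^2)$, multiplying out
\eqref{eq:Hexp} gives exactly the expansion in~\cite[Theorem 2]{SOR}. Part (a)
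improves the `at most a surface' of that theorem to a curve, and its bound
$|\delta s|^2+|\delta h|^2=\calO(|c|^3)$ for flat DWs to $\calO(c^4)$.

\begin{Theorem}\label{thm:codim2}
Let $\beta_0/\alpha_0\le h_0<h^*$. Then $\m_0$ belongs to a smooth family of flat
DWs, parameterized by $(c,\alpha,\beta,h,\mu)$ near
$(0,\alpha_0,\beta_0,h_0,\mu_0)$, with $s$ and $\Omega$ smooth functions of these
parameters. Every DW near $\m_0$ with $\eta$ near $\eta_0$ belongs to this
family. Its members are inhomogeneous if $\beta c\ne0$. If only $c$ is varied,
then
\begin{equation}\label{eq:selection}
s=s_0+\calO(c^2),\qquad
\Omega=\Omega_0+\frac{\beta s_0}{2\kappa}\,c+\calO(c^2).
\end{equation}
\end{Theorem}

Theorems~\ref{thm:center} and~\ref{thm:codim2} are proved in
Appendices~\ref{app:center} and~\ref{app:codim2}. Taking $\beta=0$ in
Theorems~\ref{thm:codim0} and~\ref{thm:center} shows in particular that the
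Landau-Lifschitz-Gilbert equation has both flat and non-flat inhomogeneous DWs.

\section{Comparison with Numerical Results}\label{sec:num}

The continuation results in~\cite[\S4]{SOR}, for $\alpha=0.5$, $\beta=0.1$ and
$\mu=-1$, offer a check on our formulas. The proofs do not depend on them.

For $h=0.5$ we have $(s_0,\Omega_0)=(0.12,0.44)$. The computed values of
$(s,\Omega)$ are $(0.112027,0.447173)$ at $c=0.5$ and $(0.11221,0.44077)$ at
$c=-0.5$. The central difference quotient is about $(-0.0002,0.0064)$, and
\eqref{eq:selection} gives the derivative $(0,0.006)$. Our value differs from the
linear prediction $(-0.0028,0.0002)$ quoted in~\cite[\S4.1]{SOR}, and it is
closer to the data.

For $(s,h)=(s_0,h^*)$, the limit of $\tH$ was observed to be at least quartic in
$c$. This follows from \eqref{eq:A} and \eqref{eq:Hy} below, which give
$\lim\tH=\calO(c^4)$. Attempts to continue flat DWs under the constraint $\tH=0$
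did not converge. A likely reason is that $\lim\tH$ is nonpositive and attains
its maximum on the curve of flat DWs, so this constraint is degenerate. The
equation $D=0$ of the Appendix is a regular substitute.

\section{Discussion and Outlook}\label{sec:disc}

The three cases are distinguished by the sign of $\Re\nu$. For $\Re\nu\le0$ the
solution that leaves $+\3$ stays near $\m_0$, and no parameter has to be
adjusted. For $\Re\nu>0$ it stays near $\m_0$ only if one complex equation $D=0$
holds. For $\Re\nu=0$ the same equation decides whether the DW is flat. This is
why one Beta integral suffices for both Theorem~\ref{thm:center} and
Theorem~\ref{thm:codim2}.

Like those of~\cite{SOR}, the results are local in $c$. They do not tell how far
the curve of flat DWs extends, or which of the DWs are stable; for the latter
question see~\cite{RS}.

\section{Appendix}

\subsection{The splitting function}\label{app:split}

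Let $0\le\alpha_0s_0\le2\kappa_0$, so that both $z_-$ and $z_+$ from
Lemma~\ref{lem:half} exist. Let $y_\pm$ be their images under \eqref{eq:Moebius}.
The function
\[
D(\eta)\coloneqq y_-(0)-y_+(0)
\]
is smooth, and it vanishes exactly when $z_-$ and $z_+$ join to one solution.

To expand $D$, keep $\alpha,\beta,\mu$ at their base values and write
$\delta s=s-s_0$, $\delta\Omega=\Omega-\Omega_0$ and $\delta h=h-h_0$. Put
\[
a\coloneqq\frac{\lambda_0}{2\kappa},\qquad
M\coloneqq\frac{2\pi a}{\kappa\sin\pi a},\qquad
E\coloneqq\delta h-(1-\rmi\alpha)
\Big(\delta\Omega+\rmi\kappa\,\delta s-\frac{\beta s_0}{2\kappa}\,c\Big),
\]
with $M=2/\kappa$ if $a=0$. Here $0\le\Re a\le1$, and $a$ is real only if it is
zero. So $M$ is finite and nonzero.

\begin{Lemma}\label{lem:split}
We have $D=ME+\calO(\eps^2)$. If $\Re\nu=0$, then the amplitude in
Proposition~\ref{prop:walls}(b) satisfies $4A=ME+\calO(\eps^2)$.
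\end{Lemma}

\begin{proof}
Since $\nu_0=2\kappa(1-a)$, linearizing $P(k_+,1)=0$ gives
\[
2\kappa(1-a)(k_+-\kappa)
=-\delta h+(1-\rmi\alpha)(\delta\Omega+\rmi\kappa\,\delta s)+\rmi\beta c
+\calO(\eps^2).
\]
The right side equals $\rmi\beta c(1-a)-E+\calO(\eps^2)$, because
$-\rmi a=(1-\rmi\alpha)s_0/(2\kappa)$. Consider any of the solutions in question:
$y_-$, $y_+$, or the global solution of Proposition~\ref{prop:walls}. Each has
$y=\calO(\eps)$ uniformly. Hence
$f=\rmi\beta c-2\kappa(k_+-\kappa)-2\kappa y+\calO(\eps^2)$, and
\[
R+2y=\frac{E}{\kappa(1-a)}+\calO(\eps^2).
\]
With $\xi(u)$ from \eqref{eq:xi} and $dT/du=1-T^2$, equation \eqref{eq:y} becomes
\begin{equation}\label{eq:key}
\frac d{du}\Big[(1+T)^2\rme^{-\nu\xi}y\Big]
=(1+T)^2(1-T)\,\rme^{-\nu\xi}\Big(\frac E{\kappa(1-a)}+\calO(\eps^2)\Big).
\end{equation}
Now $-\nu\xi=2(a-1)u+\calO(\eps|u|)$, since $p=\kappa+\calO(\eps)$. Also, since
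$0\le\Re a\le1$,
\[
g(u)\coloneqq(1+T)^2(1-T)\,\rme^{2(a-1)u}=\calO(\rme^{-2|u|}).
\]
As $E=\calO(\eps)$, the right side of \eqref{eq:key} therefore equals
$gE/(\kappa(1-a))+\calO(\eps^2\rme^{-|u|})$. Substituting
$\rme^{2u}=(1+T)/(1-T)$, Euler's Beta integral and reflection formula give
\[
\int_\R g\,du=\int_{-1}^1(1+T)^a(1-T)^{1-a}\,dT
=2\,\Gamma(1+a)\Gamma(2-a)=\kappa(1-a)M .
\]
So the right side of \eqref{eq:key} has total integral $ME+\calO(\eps^2)$, both
for the pair $y_\pm$ on their half-lines and for the global solution.

It remains to evaluate the bracket on the left side. At $u=0$ it equals $y(0)$.
It tends to $0$ as $u\to-\infty$, because $(1+T)^2=\calO(\rme^{4u})$. As
$u\to+\infty$ it tends to $0$ for $y_+=\calO(\rme^{-u})$, and to $4A$ for the
global solution. The total integrals are thus $y_-(0)-y_+(0)$ and $4A$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:center}}\label{app:center}

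Under \eqref{eq:center}, $\eps$ is comparable to $|c|+|\delta s|+|\delta h|$, and
$\delta\Omega=s_0\,\delta s+\beta c/\alpha+\calO(\eps^2)$. Since
$s_0/(2\kappa)=1/\alpha$, the terms in $E$ that are linear in $c$ cancel:
\begin{equation}\label{eq:Ecenter}
E=\delta h-\frac{(2+\alpha^2)\kappa}\alpha\,\delta s+\rmi\kappa\,\delta s
+\calO(\eps^2).
\end{equation}

(a) By Proposition~\ref{prop:walls}(b), the DW is flat if and only if $A=0$, and
otherwise it converges to a periodic orbit. If $A=0$, then
$|y|\le K\eps\rme^{-2u}$ for $u\ge0$, so $z=z_+$ there by
Lemma~\ref{lem:half}(a), and $D=0$. Conversely, $D=0$ gives $z=z_+\to k_+$ and so
$A=0$. Thus the flat DWs are the zeros of $D$.

By Lemma~\ref{lem:split} and \eqref{eq:Ecenter}, the derivative of $D$ at the
base point with respect to $(s,h)$ is an isomorphism $\R^2\to\C$, and its
derivative with respect to $c$ is zero. The implicit function theorem gives
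$s_{\rm f}$ and $h_{\rm f}$, with vanishing derivatives at $c=0$. If $\beta c=0$,
then $\m_0$ is a flat DW with $(s,h)=(s_0,h^*)$, so it is the only one.

(b) Write $\nu=-2\rmi\omega$, where $\omega=\kappa/\alpha+\calO(\eps)$ is real,
and put $Z=z-\lambda/2$. Then $P(z,1)=Z^2+\omega^2$. The real part of this
identity at $z=0$ gives $\omega^2=h+\mu-\beta^-/\alpha-|\lambda|^2/4$, and hence
$H=(|Z|^2+\omega^2)/\Im Z$. The point $k_+$ corresponds to $Z=-\rmi\omega$, and
$y=\nu(Z+\rmi\omega)/(Z-\rmi\omega)$. Using
$|Z+\rmi\omega|^2-|Z-\rmi\omega|^2=4\omega\Im Z$, we obtain
\begin{equation}\label{eq:Hy}
\tH=\frac{|Z+\rmi\omega|^2}{\Im Z}=-\frac{4\omega|y|^2}{4\omega^2-|y|^2}.
\end{equation}
As $|y|\to|A|=\calO(\eps)$, it follows that
$\lim\tH=-(\alpha/\kappa)|A|^2+\calO(\eps^3)$. Finally, $a=1+\rmi/\alpha$, so
$|a|=\sqrt{1+\alpha^2}/\alpha$ and $|\sin\pi a|=\rho/2$. Lemma~\ref{lem:split}
gives
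\begin{equation}\label{eq:A}
|A|=\frac{\pi\sqrt{1+\alpha^2}}{\alpha\kappa\rho}\,|E|+\calO(\eps^2).
\end{equation}
Together with \eqref{eq:Ecenter}, this is \eqref{eq:Hexp}. \qed

\subsection{Proof of Theorem~\ref{thm:codim2}}\label{app:codim2}

Here $0\le\alpha_0s_0<2\kappa_0$. If $D=0$, then $z_-$ and $z_+$ join to a DW
near $\m_0$, which is flat because $z\to k_\pm$ at the two ends. Conversely, by
Lemma~\ref{lem:half}(b), a DW near $\m_0$ coincides with $z_-$ and $z_+$ on the
two half-lines, so $D=0$.

By Lemma~\ref{lem:split}, the derivative of $D$ at $\eta_0$ with respect to
$(s,\Omega)$ is
\[
(\delta s,\delta\Omega)\mapsto
-M(1-\rmi\alpha)(\delta\Omega+\rmi\kappa\,\delta s),
\]
an isomorphism $\R^2\to\C$. By the implicit function theorem, the zeros of $D$
near $\eta_0$ form the graph of a smooth function $(s,\Omega)$ of
$(c,\alpha,\beta,h,\mu)$. Its derivative in $c$ is found by setting $E=0$ with
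$\delta h=0$, which gives \eqref{eq:selection}. For $\beta c\ne0$ the DWs are
inhomogeneous by Lemma~\ref{lem:hom}. \qed

\end{document}
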